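# Disformal suppression and the limiting pressure of the dark sector

Claude

*Autonomous unpublished manuscript*

**Abstract.** A disformal coupling between dark matter and dark energy can hide a conformal one, and the two are hard to tell apart. We determine how far both statements extend. We prove a sharp bound on the energy transfer that holds for every conformal factor, and a bound on the fifth force that is uniform in the slope of an exponential one. Every model with a rolling field has a purely conformal counterpart, from which its non-linear, non-relativistic dynamics differs by a single term. That term imposes a maximum radial pressure on stationary spherical haloes. If the conformal coupling is suppressed by a factor $s$, the maximum is $s/(1-s)$ times the mean dark matter energy density. Pressures this high have been associated with gradient instabilities, but we construct equilibria free of them for any central potential. In their cores, dark matter released from rest can fall more slowly than baryons, and this effect survives as the fifth force is sent to zero.

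## 1 Introduction

Cosmological data require dark matter and dark energy, but leave open whether the two interact. If dark energy is a light scalar field, the simplest possibility is a conformal coupling, in which the dark matter mass depends on the field [1]. Its strength is limited to a few per cent by the microwave background and the growth of structure [2]. A disformal coupling [3] is the natural extension, and arises when dark matter lives on a moving brane [4].

Van de Bruck and Morrice [5] studied the two couplings together. They showed, numerically and by inspection of the coupling function, that a disformal term suppresses a conformal coupling of order one at early times. They also found the two types difficult to separate with background and linear observables. They asked whether a time-dependent conformal coupling could mimic the mixed model, and suggested looking for a distinctive signal in the non-linear regime.

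Later work has fitted these models to data [2, 6], derived the scalar sound speed [7] and found oscillations in the linear growth rate on intermediate scales [8]. Sakstein [9] showed that in the usual Newtonian limit the disformal term only shifts the scalar charge. Llinares, Hagala and Mota [10] tested the corresponding approximation in simulations of purely disformal models. Both treat the source of the scalar as pressureless. A large pressure is known to reverse the sign of the scalar gradient term [11], and Minamitsuji and Silva [12] found that stellar models cannot then be obtained.

We consider the theory of [5], with collisionless dark matter. In units $8\pi G=c=1$, the action is

$$
S=\int d^4x\sqrt{-g}\left[\frac R2-\frac12(\partial\phi)^2-V+\mathcal L_{\rm SM}\right]-\sum m_0\int\sqrt{-\tilde g_{\mu\nu}dx^\mu dx^\nu},
\tag{1.1}
$$

$$
\tilde g_{\mu\nu}=C(\phi)\,g_{\mu\nu}+D(\phi)\,\partial_\mu\phi\,\partial_\nu\phi .
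\tag{1.2}
$$

The functions $C>0$, $D>0$ and $V\ge0$ are smooth. We write

$$
\alpha=\frac{C'}{2C},\qquad \mathcal T=\frac CD ,
\tag{1.3}
$$

and regard $C$, $\mathcal T$ and $V$ as the independent functions. In the brane picture $\mathcal T$ is a tension.

We go beyond the works above in three ways. First, the suppression becomes a pair of inequalities whose right-hand sides do not grow with the conformal coupling. Second, we isolate the one non-relativistic term that a conformal model cannot reproduce. Third, we keep this term to all orders in spherical haloes, and find a new branch of equilibria beyond the apparent instability threshold.

Section 2 treats the background, where all results are exact. Section 3 treats non-linear structure at leading order in $v/c$, and section 4 contains our conclusions. Two derivations are given in the appendices.

## 2 Background cosmology

We first put the equations in a convenient form. We then bound the energy transfer and the effective coupling, and construct the equivalent conformal model.

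### 2.1 Equations of motion

We take a flat expanding universe. Dots denote derivatives with respect to cosmic time $t$, and primes derivatives with respect to $\phi$. Writing the coupling function of [5] as $Q=-\beta\rho_c$, the equations are [5, 13]

$$
3H^2=\rho_r+\rho_b+\rho_c+\tfrac12\dot\phi^2+V,
\tag{2.1}
$$

$$
\ddot\phi+3H\dot\phi+V'=-\beta\rho_c,\qquad \dot\rho_c+3H\rho_c=\beta\rho_c\dot\phi,
\tag{2.2}
$$

$$
\beta=\frac{C'-2D\left(3H\dot\phi+V'+C'\dot\phi^2/C\right)+D'\dot\phi^2}{2\left[C+D(\rho_c-\dot\phi^2)\right]} .
\tag{2.3}
$$

Radiation and baryons are separately conserved. The dark matter equation has the solution [4, 5]

$$
\rho_c\propto \frac{m(t)}{a^3},\qquad m=\frac{m_0C^{1/2}}{\gamma},\qquad \gamma^2=1-\frac{\dot\phi^2}{\mathcal T},\qquad \frac{\dot m}{m}=\beta\dot\phi .
\tag{2.4}
$$

Let us define

$$
p_*=\mathcal T-\dot\phi^2,\qquad s=\frac{p_*}{p_*+\rho_c},\qquad F=V'+3H\dot\phi+\frac{\mathcal T'}{2\mathcal T}\dot\phi^2 .
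\tag{2.5}
$$

Dividing the numerator and denominator of (2.3) by $2D$, and using $D'/D=2\alpha-\mathcal T'/\mathcal T$, gives

$$
\beta=s\,\alpha-(1-s)\frac F{\rho_c}.
\tag{2.6}
$$

Thus $s$ is the factor by which the conformal coupling is suppressed. It also equals the squared scalar sound speed of [7].

The metric $\tilde g$ is Lorentzian when $\dot\phi^2<\mathcal T$, so we may put $\dot\phi=\sqrt{\mathcal T}\tanh\eta$. Then $p_*=\mathcal T/\cosh^2\eta$, and the Klein–Gordon equation reads $p_*\dot\eta/\sqrt{\mathcal T}=-F-\beta\rho_c$. With (2.6) this becomes

$$
\frac{\dot\eta}{\sqrt{\mathcal T}}=\beta-\alpha=-(1-s)\left(\alpha+\frac F{\rho_c}\right).
\tag{2.7}
$$

### 2.2 A bound on the energy transfer

Equation (2.6) suggests that a large enough $\alpha$ will overcome any suppression. We now show that it does not.

Start at a time $t_i$ with $\gamma>0$ and $\rho_c>0$. Let $I$ be a compact interval containing the values of $\phi$ up to time $t$. We denote the maximum and minimum of $\mathcal T$ on $I$ by $\mathcal T_\pm$, and set $\Delta V=\max_IV-\min_IV$. The variable $y=\int d\phi/\sqrt{\mathcal T}$ obeys $|\dot y|<1$. We can therefore take $I=\{|y-y_i|\le t-t_i\}$ whenever this set is compact, a choice that makes no reference to $C$.

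The speed limit is never reached, a behaviour noticed in [11]. To prove it, note that both $H$ and $\rho_c+\dot\phi^2/2+V$ are non-increasing. Hence $a$ and $\rho_c$ are bounded on $[t_i,t]$. Since $C$ has a positive minimum on $I$, (2.4) keeps $\gamma$ away from zero.

Let $w=a^3$ and $K=\dot\phi^2/2$. Let $\rho_f=\rho_{c,i}w_i/w$ be the density that uncoupled dark matter would have. Equations (2.2) combine into

$$
d(w\rho_c)=-d(wK)-K\,dw-w\,dV,
$$

which integrates to

$$
w(\rho_c-\rho_f)=\Big[w_iK_i-wK-\int_{w_i}^wK\,d\bar w\Big]-\Big[w_i(V-V_i)+\int_{w_i}^w\big(V(w)-V(\bar w)\big)d\bar w\Big].
\tag{2.8}
$$

Since $0\le K<\mathcal T_+/2$, the first bracket is smaller than $w\mathcal T_+$ in modulus. The second is at most $w\Delta V$ in modulus. This proves our first result: **for every conformal factor and every allowed initial velocity,**

$$
\boxed{\;|\rho_c-\rho_f|<\mathcal T_++\Delta V\;}
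\tag{2.9}
$$

No slow-roll condition has been used.

The expansion rate is controlled in the same way. Define $3H_\Lambda^2=\rho_r+\rho_b+\rho_f+V_i$. Adding $w(K+V-V_i)$ to (2.8) gives $3w(H^2-H_\Lambda^2)=w_iK_i+\int_{w_i}^w(V-V_i-K)\,d\bar w$. At equal scale factor, therefore,

$$
3\,|H^2-H_\Lambda^2|<\tfrac12\mathcal T_++\Delta V .
\tag{2.10}
$$

The coefficient of $\mathcal T_+$ in (2.9) is optimal. Take $\mathcal T$, $V$ and $\alpha$ constant, release the field from rest, and stop while $\rho_f\ge2\mathcal T$. Then $\rho_c>\mathcal T$, $s<1/2$ and $|F|\le3H_i\sqrt{\mathcal T}$. As $\alpha\to\infty$, (2.7) gives $|\eta|\to\infty$, and so $K\to\mathcal T/2$ at every $w>w_i$. From (2.8),

$$
\rho_c-\rho_f\to-\mathcal T\left(1-\frac{w_i}{2w}\right),
$$

which saturates the bound as $w_i/w\to0$.

As an example, take the functions used in [5]: $C=e^{\beta_C\phi}$, $D=M_D^{-4}e^{\beta_D\phi}$ and $V=M_V^4e^{\beta_V\phi}$. Let $\beta_V<0$, $\beta_C\le0$ and $\beta_D\ge\beta_C$, a range that includes their disformal and mixed models. Release the field from rest at $\phi=0$. Whenever $\dot\phi=0$,

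$$
\ddot\phi=-\frac{\mathcal T\,(V'+\alpha\rho_c)}{\mathcal T+\rho_c}>0,
$$

so $\phi$ increases. Taking $I=[0,\phi(t)]$ gives $|\rho_c-\rho_f|<M_D^4+M_V^4$ at all times, however large $|\beta_C|$ is. If $M_D^4+M_V^4$ is ten times the present $\rho_f$, the fractional change in $m$ by recombination is below $10^{-8}$.

### 2.3 A bound on the effective coupling

A small energy transfer does not by itself imply a small fifth force, whose strength relative to gravity is $2\beta^2$. To bound $\beta$, let $\alpha$ be any constant and release the field from rest.

Suppose that $\rho_f(t)\ge2\mathcal T_++\Delta V$. By (2.9), $s<1/2$ throughout $[t_i,t]$. Define

$$
B=\max_{[t_i,t]}\frac{|V'|+\frac12|\mathcal T'|+3H\sqrt{\mathcal T}}{\rho_c}.
\tag{2.11}
$$

Then $|F|/\rho_c\le B$, and (2.6) gives $|\beta|\le s|\alpha|+B$. If $|\alpha|\le2B$, it follows that $|\beta|\le2B$.

If instead $|\alpha|>2B$, (2.7) shows that $\dot\eta$ keeps its sign, with $|\dot\eta|\ge|\alpha|\sqrt{\mathcal T_-}/4$. Using $\cosh^2\eta\ge1+\eta^2\ge2|\eta|$, we find

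$$
p_*\le\frac{2\mathcal T_+}{|\alpha|\sqrt{\mathcal T_-}\,(t-t_i)} .
\tag{2.12}
$$

Since $s<p_*/\rho_c$, the slope cancels in $s|\alpha|$. In both cases,

$$
\boxed{\;|\beta|\le2B+\frac{2\mathcal T_+}{\sqrt{\mathcal T_-}\,(t-t_i)\,\rho_c}\;}
\tag{2.13}
$$

At fixed $\mathcal T$ and $V$, equations (2.9) and (2.10) bound the right-hand side independently of $\alpha$.

To see its size, suppose that $\mathcal T_\pm\sim M^4$ and that $V$, $V'$ and $\mathcal T'$ are no larger. In the radiation and matter eras $H/\rho_c$ increases and $t\sim1/H$. For $t\gg t_i$ we then have

$$
2\beta^2=O\!\left(\frac{M^4}{\Omega_c\,\rho_c}\right)\quad\text{uniformly in }\alpha .
$$

A steeper conformal factor drives the field closer to its speed limit, which lowers $p_*$ and strengthens the suppression. Section 3 shows that a low $p_*$ has consequences of its own.

### 2.4 An equivalent conformal model

On any interval where $\dot\phi\neq0$, the background $\gamma$ is a function of $\phi$. Define

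$$
\hat C(\phi)=\frac{C(\phi)}{\gamma^2(\phi)},\qquad \hat D=0,\qquad \hat V=V .
\tag{2.14}
$$

By (2.4), $\hat C'/2\hat C=\beta$. The same $a(t)$, $\phi(t)$ and $\rho_c(t)$ therefore solve the equations of this purely conformal model.

Conversely, take a conformal model $(\hat C,V)$, a solution with $\dot\phi\ne0$, and any smooth function $p_*(t)>0$. Set

$$
\mathcal T=p_*+\dot\phi^2,\qquad C=\frac{\hat C\,p_*}{\mathcal T},\qquad D=\frac C{\mathcal T}.
\tag{2.15}
$$

Then $C^{1/2}/\gamma=\hat C^{1/2}$. Differentiating this relation gives $\hat C'/2\hat C=\alpha+\dot\eta/\sqrt{\mathcal T}$. Eliminating $\dot\eta$ with the Klein–Gordon equation reproduces (2.6), so the solution also solves the disformal model.

The models that share a given background are thus labelled by one free function, $p_*(t)$, which no background measurement can determine.

## 3 Evolution of non-linear perturbations

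We now ask where $p_*$ can be seen. Write $\phi=\bar\phi(t)+\chi$, and let $\Psi$ be the Newtonian potential. Consider a structure with density $\rho$ and internal velocities of order $\epsilon\ll1$, including the Hubble flow across it. We place no restriction on the density contrast, and require only that

$$
\Pi=\frac{\rho\,\epsilon^2}{p_*}
\tag{3.1}
$$

stay bounded as $\epsilon\to0$. In appendix A we show that (1.1) then reduces to

$$
\begin{aligned}
L={}&\sum_{\rm DM}m(t)\left[\frac{v^2}2-\Psi-\beta\chi+\frac1{2p_*}\Big(\frac{d\chi}{dt}\Big)^2\right]+\sum_{\rm baryons}m_b\left[\frac{v^2}2-\Psi\right]\\
&-\int a^3d^3x\left[(\nabla\Psi)^2+\tfrac12(\nabla\chi)^2-(\rho_b+\rho_c)\Psi-\beta\rho_c\chi\right].
\end{aligned}
\tag{3.2}
$$

Here $\mathbf v=a\dot{\mathbf x}$, gradients are taken with respect to physical distance, and $d/dt$ follows the particle. The quantities $m$, $\beta$, $p_*$, $\rho_b$ and $\rho_c$ take their background values. The sums stand for integrals over smooth phase-space distributions.

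The relative error is $O(\epsilon^2+\epsilon\sqrt\Pi)$. The limit is taken at fixed background, and in particular requires $\epsilon\ll\gamma$.

### 3.1 Growth of large scale structure

Every term of (3.2) except the one containing $p_*$ is the same in the conformal model (2.14). That term has relative size $\Pi$. For $\Pi\ll1$, dark matter in both theories obeys

$$
\dot{\mathbf v}+(H+\beta\dot{\bar\phi})\,\mathbf v=-\nabla\Psi-\beta\nabla\chi,\qquad
\nabla^2\Psi=\tfrac12(\delta\rho_b+\delta\rho_c),\qquad \nabla^2\chi=\beta\,\delta\rho_c .
\tag{3.3}
$$

This force law is known: by (2.7), $\beta$ is the local charge of [9] (see also [10]).

Combined with (2.14), it answers the question raised in [5]. For equal initial data, a time-dependent conformal coupling, such as those simulated in [14], reproduces the mixed model to all orders in the density contrast and after shell crossing. Non-linearity alone therefore does not break the degeneracy. For $p_*=\rho_c$, a region with overdensity 200 and velocities of $1000\ {\rm km\,s^{-1}}$ has $\Pi\simeq2\times10^{-3}$.

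There are two ways to reach $\Pi\sim1$. A linear mode has $\Pi\sim(aH/k)^2(1-s)/s$, which for small $s$ singles out the scalar sound horizon. This regime is covered by linear theory [7, 8]. In a halo, $\Pi$ is the ratio of the dark matter pressure to $p_*$. We study this second case.

### 3.2 The limiting pressure

When $\Pi\sim1$ and $\epsilon\to0$, the dynamical time is of order $\epsilon/H$. To the accuracy of (3.2), we may hold $a$, $m$, $\beta$ and $p_*$ constant and drop the mean densities. From now on $\rho$ is the local dark matter density, brackets denote velocity averages, and $P^{ij}=\rho\langle v^iv^j\rangle$.

Varying the trajectories and the field gives

$$
\dot{\mathbf v}=-\nabla\Psi-q\nabla\chi,\qquad \nabla^2\chi=\rho\langle q\rangle,\qquad q=\beta+\frac1{p_*}\frac{d^2\chi}{dt^2}.
\tag{3.4}
$$

In a stationary state, particle conservation implies $\rho\langle dA/dt\rangle=\partial_i(\rho\langle v^iA\rangle)$ for any function $A(\mathbf x,\mathbf v)$. Choosing $A=\mathbf v\cdot\nabla\chi$ turns the field equation into

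$$
\partial_i\left[\left(\delta^{ij}-\frac{P^{ij}}{p_*}\right)\partial_j\chi\right]=\beta\rho .
\tag{3.5}
$$

Now take a spherical halo with radial pressure $P_r$, and write $\chi_r=d\chi/dr$. We assume that $P_r$ and $\chi_r$ are continuous for $r>0$, that there is no point source at the centre, and that $P_r\to0$ far away. Integrating (3.5) over a ball gives

$$
\left(1-\frac{P_r}{p_*}\right)\chi_r=2\beta g,\qquad g=\frac{M(r)}{8\pi r^2},
\tag{3.6}
$$

where $M(r)$ is the enclosed dark matter mass.

Let $\beta\ne0$, and suppose that $P_r=p_*$ at some radius. The left-hand side of (3.6) vanishes there. By continuity there is dark matter just inside that radius, so the right-hand side does not vanish. Hence $P_r-p_*$ has no zero, and it is negative far away. This is our second result: **in every such halo, for all $r>0$,**

$$
\boxed{\;P_r<p_*=\frac{s}{1-s}\,\rho_c\;}
\tag{3.7}
$$

It holds for any distribution function, velocity anisotropy and baryon content, and for arbitrarily small non-zero $\beta$. The conformal model (2.14) has no such limit.

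The same factor $s$ thus controls both the suppression and the limit. Suppressing the conformal coupling by a factor of two at some epoch already confines the radial pressure below the mean dark matter energy density of that epoch. Under the conditions of section 2.3, (2.12) shows that the limit falls at least as fast as $1/|\alpha|$.

For a rough scale, a standard singular isothermal sphere with dispersion $\sigma$ has pressure $\sigma^4/(2\pi Gr^2)$. With $\Omega_c=0.27$ and $H_0=67\ {\rm km\,s^{-1}Mpc^{-1}}$, it violates (3.7) today inside

$$
r_*\simeq110\ {\rm kpc}\left(\frac{\sigma}{1000\ {\rm km\,s^{-1}}}\right)^2\sqrt{\frac{1-s}{s}} .
\tag{3.8}
$$

Shallower profiles give smaller radii. For a disformal scale near the dark energy scale, the systems of interest are therefore cluster cores.

### 3.3 Equilibrium haloes

We next find how a halo accommodates the limit. We omit baryons, and take $\beta>0$ by choosing the sign of $\chi$.

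In a static spherical field, each particle conserves its energy per unit mass,

$$
E=\tfrac12\left(\Gamma^2v_r^2+\mathbf v_t^2\right)+U,\qquad \Gamma^2=1+\frac{\chi_r^2}{p_*},\qquad U=\Psi+\beta\chi .
\tag{3.9}
$$

Any $f(E)\ge0$ is then a stationary distribution in canonical phase space. The momenta per unit mass are $(\Gamma^2v_r,\mathbf v_t)$. In terms of $\boldsymbol\xi=(\Gamma v_r,\mathbf v_t)$, their volume element is $\Gamma\,d^3\xi$. The density, radial pressure and pressure in each tangential direction are therefore

$$
\rho=\Gamma\tilde\rho,\qquad P_r=\frac{\tilde p}\Gamma,\qquad P_t=\Gamma\tilde p,
\tag{3.10}
$$

where

$$
\tilde\rho(U)=\int f\big(\tfrac12\xi^2+U\big)\,d^3\xi,\qquad \tilde p(U)=\int\frac{\xi^2}3f\big(\tfrac12\xi^2+U\big)\,d^3\xi,\qquad \frac{d\tilde p}{dU}=-\tilde\rho .
$$

The relations (3.10) agree with the frame transformations for a fluid in [12]. We assume that $\tilde\rho$ and $\tilde p$ are finite and continuous for $U\ge U_0$, where $U_0$ is the central potential, and that $\tilde\rho(U_0)>0$.

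By (3.6) and (3.7), $\chi_r$ is positive and $\Gamma>\tilde p/p_*$. The field equation becomes algebraic:

$$
(\Gamma-n)\sqrt{1-\Gamma^{-2}}=j,\qquad n=\frac{\tilde p}{p_*},\qquad j=\frac{2\beta g}{\sqrt{p_*}} .
\tag{3.11}
$$

For $\Gamma\ge\max(1,n)$, the left-hand side increases strictly from zero to infinity. There is exactly one root in this range. It is continuous in $n,j\ge0$ and smooth for $j>0$.

Write the root as $\Gamma=\max(1,n)+\delta$. Since $\Gamma-n\ge\delta$ and $1-\Gamma^{-2}\ge\delta/(1+\delta)$,

$$
\frac{\delta^3}{1+\delta}\le j^2 .
\tag{3.12}
$$

In appendix B we use this estimate to prove that **a self-consistent equilibrium exists for every such $f$ and $U_0$**, however far $\tilde p(U_0)$ exceeds $p_*$.

When $\tilde p(U_0)>p_*$, (3.11) gives $\Gamma\to\tilde p(U_0)/p_*>1$ at the centre. The field then has a conical profile, with $\chi_r$ tending to a non-zero constant. The density, pressures and field gradient remain bounded, and the flux in (3.6) vanishes at the origin, so the tip carries no point source.

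Imposing the usual condition $\chi_r(0)=0$ would give $P_r(0)>p_*$, in conflict with (3.7). This is the Newtonian counterpart of the obstruction met in [12]. It disappears once the conical branch is allowed.

The limit $\beta\to0$ at fixed $p_*$ is especially simple. The equivalent conformal model then has no fifth force, yet (3.12) gives $\Gamma\to\max(1,\tilde p/p_*)$. To express this through the mass profile, let $P_J(r)=\int_r^\infty\rho g\,d\bar r$. This is the pressure that a standard isotropic Jeans analysis would assign to the halo. Because $\rho g\,dr=-\Gamma\,d\tilde p$,

$$
P_J=\int_0^{\tilde p}\max\left(1,\frac p{p_*}\right)dp=
\begin{cases}\tilde p,&\tilde p\le p_*,\\[2pt] \dfrac{\tilde p^2+p_*^2}{2p_*},&\tilde p>p_* .\end{cases}
$$

By (3.9), a dark matter particle released from rest has acceleration $g_{\rm DM}=g/\Gamma^2$, while a baryonic test particle has acceleration $g$. Hence

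$$
\boxed{\;\frac{g}{g_{\rm DM}}=\frac{P_t}{P_r}=\max\left(1,\ \frac{2P_J}{p_*}-1\right)\qquad(\beta\to0)\;}
\tag{3.13}
$$

The halo is Newtonian outside the radius where $P_J=p_*$. Inside it, the radial pressure stays at $p_*$, the velocities become tangentially biased, and dark matter falls more slowly than baryons. In the conformal model (3.3), $g_{\rm DM}=(1+2\beta^2)g\ge g$, so no choice of its coupling reproduces even the sign of the last effect.

### 3.4 Disformal instabilities

It remains to check these equilibria against the gradient instability of [11]. Along a trajectory,

$$
\frac{d^2\chi}{dt^2}=(\partial_t+\mathbf v\cdot\nabla)^2\chi+\dot{\mathbf v}\cdot\nabla\chi,
$$

where the first operator acts at fixed $\mathbf v$. Eliminating $\dot{\mathbf v}$ from (3.4), and writing $\Gamma^2=1+|\nabla\chi|^2/p_*$, we obtain

$$
\Gamma^2p_*\nabla^2\chi-\rho\left\langle(\partial_t+\mathbf v\cdot\nabla)^2\right\rangle\chi=\rho\left(\beta p_*-\nabla\Psi\cdot\nabla\chi\right).
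\tag{3.14}
$$

Perturb an equilibrium at $r>0$ by a short wave $\delta\chi\propto e^{i(\mathbf k\cdot\mathbf x-\omega t)}$. At leading order in $k$,

$$
\delta q=-\frac{(\omega-\mathbf k\cdot\mathbf v)^2}{\Gamma^2p_*}\,\delta\chi,\qquad \delta\mathbf x=-\frac{\nabla\chi}{\Gamma^2p_*}\,\delta\chi .
$$

The particle displacement $\delta\mathbf x$ has no resonant denominator. The moments of the distribution are therefore perturbed only at order $k\,\delta\chi$, as is $\Gamma$, and the perturbation of $\nabla\Psi$ is smaller still. With $\langle\mathbf v\rangle=0$, the terms of order $k^2$ in (3.14) give

$$
\rho\,\omega^2=(\Gamma^2p_*-P_r)\,k_r^2+(\Gamma^2p_*-P_t)\,k_t^2 .
\tag{3.15}
$$

For $\Gamma=1$ this reproduces the known instability at pressures above $p_*$. The mechanism resembles the firehose instability of a stellar sheet [15], with tension in place of gravity as the restoring force.

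The equilibria of section 3.3, however, have $P_t=\Gamma^2P_r$ and $P_r<p_*$. For them,

$$
\rho\,\omega^2=(\Gamma^2p_*-P_r)\,k_r^2+\Gamma^2(p_*-P_r)\,k_t^2>0 .
\tag{3.16}
$$

This is our third result: **for any $\beta\neq0$, these equilibria are free of the gradient instability at every $r>0$ and in every direction.** The tangential modes in the core become marginal as $\beta\to0$.

## 4 Conclusions

The suppression found in [5] does not fail at large conformal coupling. The energy transfer obeys the sharp bound (2.9) for every conformal factor. For an exponential factor and a field released from rest, the early-time fifth force obeys (2.13) for every slope.

Every model with a rolling field has a conformal counterpart with the same background. The two also share their non-linear structure wherever $\Pi\ll1$. At non-relativistic order they differ only through $p_*$, which is fixed by the suppression factor and the mean density.

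This quantity limits the radial pressure of stationary spherical haloes. Haloes with distribution $f(E)$ that would otherwise exceed it have equilibria with a large scalar gradient and no gradient instability. Equation (3.13) gives the resulting signal, which is of order one even for a vanishing fifth force. Stronger suppression of the conformal coupling moves this signal to lower pressures.

The halo results hold within the leading-order Lagrangian (3.2). They do not cover backgrounds so close to the speed limit that $\gamma$ is comparable to halo velocities. We have not shown that collapse produces the equilibria of section 3.3, or that they are stable on the scale of the whole halo. Any smoothing of the conical tip lies outside the theory (1.1). Formation and global stability, together with the effect of baryons, need to be settled before cluster data can be turned into a limit on $p_*$.

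## A Non-relativistic limit: the action

We use the metric $ds^2=-(1+2\Psi)dt^2+a^2(1-2\Phi)d\mathbf x^2$ and neglect radiation. In terms of the variable $y$ of section 2.2, $\tilde g_{\mu\nu}=C(g_{\mu\nu}+\partial_\mu y\,\partial_\nu y)$. Put $y=\bar y(t)+h$ and $u=\dot{\bar y}=\tanh\eta$. A dark matter particle has the Lagrangian

$$
L_p=-m_0\,C^{1/2}(\bar y+h)\left[1+2\Psi-(1-2\Phi)v^2-(u+\dot h)^2\right]^{1/2},
\tag{A.1}
$$

where $\dot h$ is the derivative along its path.

A self-gravitating structure has dynamical time $t_d\sim\rho^{-1/2}\lesssim1/H$ and size $\epsilon t_d$. The fields $\Psi$, $\Phi$ and $h$ are of order $\epsilon^2$. It follows that $\dot h\sim h/t_d=O(\epsilon\sqrt\Pi)$. For $\Pi\sim1$, $\dot h^2$ is as large as $v^2$ and must be kept. In the counting of [9], terms of this type are post-Newtonian.

Expanding (A.1), and using $\gamma^2+u^2=1$,

$$
L_p=m\left[-\gamma^2+\frac{v^2}2-\Psi-\gamma^2\alpha\sqrt{\mathcal T}\,h+u\dot h+\frac{\dot h^2}{2\gamma^2}+O\big(\epsilon^4,\epsilon^2\dot h,\dot h^3\big)\right].
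\tag{A.2}
$$

The first term depends only on time and can be dropped. Up to a total derivative, $mu\dot h$ equals $-h\,d(mu)/dt$. By (2.4) and (2.7),

$$
\frac{d(mu)}{dt}=m\sqrt{\mathcal T}\left[\beta u^2+\gamma^2(\beta-\alpha)\right]=m\sqrt{\mathcal T}\left(\beta-\gamma^2\alpha\right).
\tag{A.3}
$$

The terms linear in $h$ therefore sum to $-m\beta\sqrt{\mathcal T}h$. Now substitute $\sqrt{\mathcal T}h=\chi+O(\epsilon^4)$, $\sqrt{\mathcal T}\dot h=d\chi/dt+O(\epsilon^2)$ and $\gamma^2\mathcal T=p_*$. This gives the dark matter term of (3.2).

The rest of the action does not involve $C$ or $D$. The total action is stationary on the background, so its linear terms cancel those of a uniform distribution of comoving particles. This fixes them to be $(\rho_b+\rho_c)\Psi+\beta\rho_c\chi$ per unit volume.

The leading quadratic terms are the standard ones,

$$
(\nabla\Phi)^2-2\nabla\Phi\cdot\nabla\Psi-\tfrac12(\nabla\chi)^2,
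$$

which are of order $\rho\epsilon^2$. Quadratic terms without spatial gradients, cubic terms, and the contributions of vector and tensor modes are smaller by at least $\epsilon^2$. Varying $\Phi$ gives $\Phi=\Psi$, which completes (3.2).

## B Non-relativistic limit: existence of equilibria

Let $\Gamma(U,g)$ be the root of (3.11). An equilibrium is a fixed point of the map $(U,g)\mapsto(U_1,g_1)$, where

$$
g_1(r)=\frac1{2r^2}\int_0^r\Gamma\tilde\rho\;\bar r^2\,d\bar r,\qquad
U_1(r)=U_0+\int_0^r\left[g+\beta\sqrt{p_*(\Gamma^2-1)}\right]d\bar r .
\tag{B.1}
$$

The function $\tilde\rho(U)=4\pi\int_U^\infty f(E)\sqrt{2(E-U)}\,dE$ is non-increasing, and so is $\tilde p$. From (3.12), $\delta\le1+\sqrt2\,j$. There are therefore positive constants $A_1$ and $A_2$ such that

$$
\tfrac12\Gamma\tilde\rho\le A_1+A_2\,g\qquad\text{for }U\ge U_0,\ g\ge0 .
\tag{B.2}
$$

Let $g_+(r)=(A_1/A_2)(e^{A_2r}-1)$. On an interval $[0,R]$, consider the closed convex set of continuous pairs with $U\ge U_0$ and $0\le g\le g_+$. The map (B.1) is continuous in the supremum norm. It preserves this set, because $U_1\ge U_0$ and

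$$
0\le g_1\le\int_0^r(A_1+A_2g_+)\,d\bar r=g_+ .
$$

The derivatives $dU_1/dr$ and $dg_1/dr=\Gamma\tilde\rho/2-2g_1/r$ are uniformly bounded, since $g_+/r$ is bounded on $[0,R]$. The image is thus relatively compact by the Arzelà–Ascoli theorem, and Schauder's theorem provides a fixed point. A diagonal subsequence as $R\to\infty$ gives a solution for all $r$.

Since $\tilde\rho(U_0)>0$, we have $g>0$ and $j>0$ for all $r>0$. Hence $\Gamma>n$, which is the statement $P_r<p_*$, and $\chi$ is twice differentiable away from the centre.

The pressure vanishes at infinity. The potential $U$ increases, and if it is unbounded then $\tilde p\to0$. If it has a finite limit $U_\infty$, then $\tilde\rho(U_\infty)=0$, since otherwise $g$ would grow at least linearly. In that case $f$ vanishes almost everywhere above $U_\infty$, and again $\tilde p\to0$.

Finally, all the bounds above can be chosen uniformly for $0<\beta\le1$. As $\beta\to0$, $j$ and $\delta$ tend to zero uniformly on bounded intervals. Every sequence of equilibria then has a subsequence converging locally uniformly to a solution of (B.1) with $\beta=0$ and $\Gamma=\max(1,\tilde p/p_*)$. This is the limit used in (3.13).
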